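\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GIT}{/\!\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
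\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Rationality of Fibers of Hyperk\"ahler Contractions and Nakajima Quiver Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every irreducible component of every fiber of a birational contraction of a projective hyperk\"ahler manifold of $K3^{[n]}$ or generalized Kummer type is shown to be a rational variety. The same is proved for smooth Nakajima quiver varieties, for an arbitrary quiver and an arbitrary generic stability condition. Both results rest on a birational normal form for towers of affine bundles, which extends Schofield's rationality theorem for quiver moduli to all components of the nilpotent variety of a preprojective algebra.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines the birational type of the components of the fibers of birational contractions for both known infinite series of hyperk\"ahler manifolds. We work over $\C$, and fibers always carry their reduced structure.

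The model for a fiber of a symplectic resolution is a Springer fiber. In classical types these are paved by affine spaces \cite{DLP}, so all of their components are rational. Kaledin showed that much of the cohomological behavior of Springer fibers is forced by the symplectic form alone: any fiber of a symplectic resolution has no odd rational cohomology, and its even cohomology is of Hodge--Tate type \cite{Kal06,Kal09}. The corresponding geometric question, whether the components of such a fiber are rational, is open. Fibers are rationally chain connected by \cite{HM}, but so is a cone over an elliptic curve.

The answer is known in some situations. Contractions of symplectic fourfolds are described in \cite{Wz,WW}, and general fibers and resolutions of isolated singularities are governed by projective spaces, see \cite{CMSB,LL}. For a framed quiver variety with no loops and the standard stability condition, the Hecke correspondences of \cite{Nak98} present each component of the central fiber, birationally, as an iterated Grassmann bundle. These arguments do not reach the special fibers of a general wall-crossing contraction of a moduli space of sheaves on a K3 surface. The local models there are quiver varieties for quivers with loops, and their stability conditions are not the standard one \cite{AS}.

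The difficulty is visible for a single component. If $Q$ is acyclic, the moduli space of stable representations of $Q$ of indivisible dimension vector $\alpha$ is, when nonempty, a component of the central fiber of the corresponding quiver variety. It is easily seen to be stably rational, but this is a weaker property than rationality \cite{BCSS}, and its rationality is a theorem of Schofield \cite{Sch}. The total number of components is the multiplicity of $\alpha$ as a root of the Kac--Moody algebra of $Q$ \cite{CBVdB}, and the other components are cut out by the preprojective relations.

Our local result covers all of them. It is proved as Theorem \ref{thm:quiver}, and the notation is recalled in Section \ref{sec:quivers}.

\begin{thm}
Let $Q$ be any finite quiver, $\alpha$ an indivisible dimension vector, $\theta$ a generic stability condition and $\theta_0$ a point in the closure of its chamber. Every fiber of
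\[ \pi : \mf{M}_{\theta,\lambda}(\alpha) \to \mf{M}_{\theta_0,\lambda}(\alpha) \]
is a finite disjoint union of smooth, locally closed, rational subvarieties. In particular its irreducible components are rational.
\end{thm}

The global result is Theorem \ref{thm:main}. No condition is placed on the relative Picard number or on the dimension of the fiber.

\begin{thm}
Let $X$ be a projective hyperk\"ahler manifold of $K3^{[n]}$ type or of generalized Kummer type, and let $f : X \to Y$ be a birational morphism to a normal projective variety. Every fiber of $f$ is a finite disjoint union of smooth, locally closed, rational subvarieties. In particular its irreducible components are rational.
\end{thm}

In both settings a fiber parametrizes iterated extensions of finitely many fixed stable objects. We stratify it by the dimensions of the radical layers. Attaching one layer is a Hecke modification, and on a stratum the modifications form an open subset of an affine bundle. Stratifications of this kind are familiar from \cite{Lus,BHT,BSV}, and they give stable rationality at once. They do not give rationality directly, because the intermediate objects need not be stable. Those objects have large nonreductive automorphism groups, and their moduli can be spaces of matrices up to conjugation, whose rationality is unknown. The main work of the paper is the following statement, which is a case of Corollary \ref{cor:rational}.

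\begin{thm}
Let $V = \bigoplus_i V_i$ with $\gcd_i(\dim V_i) = 1$ and let $P \subset \prod_i \GL(V_i)$ be a parabolic subgroup. Let
\[ Z_0 \to Z_1 \to \cdots \to Z_m = \mathrm{pt} \]
be maps of $P$-varieties such that each $Z_{k-1}$ is a dense open subset of an equivariant torsor under a vector bundle on $Z_k$, this bundle being an equivariant subquotient of a sum of copies of $\End(V) \otimes \mc{O}_{Z_k}$. If the general stabilizer of $P$ on $Z_0$ consists of the scalars, then the field $\C(Z_0)^P$ is purely transcendental over $\C$.
\end{thm}

The proof combines two existing ideas. One is the reduction algorithm for matrix problems \cite{Dro,CB88}, from which we take the operations of edge reduction and regularization. The other is the use of weights of vector bundles on a generic gerbe in the rationality proofs of King--Schofield, Schofield and Hoffmann \cite{KS,Sch,Hof}. What makes them work together is that, after each step, the admissible irreducible bundles on the generic gerbe can be listed. Every bundle in the tower can then be exchanged for standard ones, whatever equations defined it.

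Section \ref{sec:quivers} recalls quiver varieties and constructs the stratification. Section \ref{sec:towers} proves the normal form theorem for towers. Section \ref{sec:hk} collects what is needed about hyperk\"ahler manifolds and reduces a general contraction to one induced by Bridgeland stability. The main theorem is proved in Section \ref{sec:rationality}.

\section{Nakajima Quiver Varieties and Nilpotent Representations}\label{sec:quivers}

Let $Q$ be a finite quiver with vertex set $I$. It may have loops and multiple edges. Let $H$ be the set of arrows of its double, $h \mapsto \bar h$ the reversal of arrows, and put $\epsilon(h) = 1$ for arrows of $Q$ and $\epsilon(h) = -1$ for their reverses. For an $I$-graded vector space $V$ of dimension vector $\alpha$ set
\[ \Rep(V) = \bigoplus_{h \in H} \Hom(V_{s(h)}, V_{t(h)}), \qquad G_\alpha = \prod_{i \in I} \GL(V_i), \qquad \mu_i(x) = \sum_{t(h) = i} \epsilon(h)\, x_h x_{\bar h}. \]
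For $\lambda \in \C^I$ and $\theta \in \Q^I$ with $\lambda \cdot \alpha = \theta \cdot \alpha = 0$, the quiver variety is
\[ \mf{M}_{\theta,\lambda}(\alpha) = \mu^{-1}(\lambda) \GIT_\theta G_\alpha. \]
The framed varieties of \cite{Nak94,Nak98} are the case in which $\alpha$ has an entry equal to $1$ \cite{CB01}.

We call $\theta$ \emph{generic} if $\theta \cdot \beta \neq 0$ for all $0 < \beta < \alpha$, which requires $\alpha$ to be indivisible. Then all semistable representations are stable, and their stack is a $\Gm$-gerbe over the smooth symplectic variety $\mf{M}_{\theta,\lambda}(\alpha)$. If $\theta_0$ is in the closure of the chamber of $\theta$, this stack is open in the stack of $\theta_0$-semistable representations, and we get a projective morphism $\pi : \mf{M}_{\theta,\lambda}(\alpha) \to \mf{M}_{\theta_0,\lambda}(\alpha)$.

\paragraph{Local description of fibers}
A point of $\Rep(V)$ is \emph{nilpotent} if all sufficiently long paths act by zero. Write $\mc{N}_Q(\alpha)$ for the variety of nilpotent points of $\mu^{-1}(0)$. The \'etale slice theorem for quiver varieties has the following form on fibers.

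\begin{thm}[Crawley-Boevey {\cite[\S 4]{CB03}}, Bellamy--Schedler {\cite[\S 3]{BS}}]\label{thm:local_quiver}
Let $y \in \mf{M}_{\theta_0,\lambda}(\alpha)$ be represented by $\bigoplus_j M_j^{\oplus d_j}$, with the $M_j$ pairwise distinct and $\theta_0$-stable. The fiber over $y$ of the stack of $\theta_0$-semistable representations is isomorphic to $[\mc{N}_{Q'}(d)/G_d]$, where $Q'$ is the Ext-quiver of the $M_j$ and $d = (d_j)$.
\end{thm}

\paragraph{Stratification by radical layers}
The radical of $x \in \mc{N}_Q(\alpha)$ is the subrepresentation $\rad V = \sum_h \im x_h$. Iterating gives a filtration
\[ V = V^0 \supsetneq V^1 \supsetneq \cdots \supsetneq V^m = 0, \qquad V^{k} = \rad V^{k-1}. \]
Let $\beta = (\beta^1, \ldots, \beta^m)$ be the dimension vectors of the layers $V^{k-1}/V^k$. Fixing $\beta$ imposes rank conditions and defines a locally closed subvariety $\mc{N}_\beta \subset \mc{N}_Q(\alpha)$, on which the filtration varies algebraically. There are finitely many such strata.

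Suppose $\mc{N}_\beta$ is nonempty. Fix a graded flag $V^\bullet$ of type $\beta$, with stabilizer $P \subset G_\alpha$, and put $V^{m+1} = 0$. Let $Z_k \subset \Rep(V^k)$ be the set of $x$ with $\mu(x) = 0$ whose radical filtration is $V^k \supset V^{k+1} \supset \cdots$. Then $Z_m$ is a point and
\begin{equation}\label{eq:stratum}
[\mc{N}_\beta/G_\alpha] \simeq [Z_0/P].
\end{equation}

\begin{prop}\label{prop:layers}
For $1 \le k \le m$, restriction to $V^k$ identifies $Z_{k-1}$ with an open subset of a $P$-equivariant torsor over $Z_k$ under a $P$-equivariant vector subbundle
\[ E_k \subset \mc{O}_{Z_k} \otimes \bigoplus_{h \in H} \Hom\big((V^{k-1}/V^k)_{s(h)},\, V^k_{t(h)}\big). \]
In particular $\mc{N}_\beta$ is smooth and irreducible.
\end{prop}

\begin{proof}
Let $A_k$ be the set of $x \in \Rep(V^{k-1})$ such that $\mu(x) = 0$, every $x_h$ has image in $V^k$, and $x' = x|_{V^k}$ lies in $Z_k$. Then $Z_{k-1}$ is the open subset of $A_k$ where the images of the $x_h$ span $V^k$.

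Choose a graded complement $W$ to $V^k$ in $V^{k-1}$. A point $x$ is determined by $x'$ and $\eta = x|_W$. The equation $\mu(x) = 0$ holds on $V^k$ already, and on $W$ it reads $D_{x'}(\eta) = 0$, where
\[ D_{x'} : \bigoplus_{h} \Hom(W_{s(h)}, V^k_{t(h)}) \to \bigoplus_i \Hom(W_i, V^k_i), \qquad D_{x'}(\eta)_i = \sum_{t(h) = i} \epsilon(h)\, x'_h \eta_{\bar h}. \]
The images of the $x'_h$ with $t(h) = i$ span $V^{k+1}_i$. So the image of $D_{x'}$ is $\bigoplus_i \Hom(W_i, V_i^{k+1})$ for every $x' \in Z_k$, and the kernels form a vector bundle $E_k$. The difference of two points of $A_k$ over $x'$ factors through $V^{k-1}/V^k$. This makes $A_k$ a torsor under $E_k$ independently of the choice of $W$, and therefore $P$-equivariantly.
\end{proof}

\section{Towers of Affine Bundles}\label{sec:towers}

In this section a \emph{stack} is a reduced irreducible algebraic stack of finite type over $\C$ with affine stabilizers. We pass freely to dense open substacks, and call two stacks \emph{birational} if they have isomorphic dense open substacks.

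\subsection{Generic gerbes}

A dense open substack of a stack $\mc{X}$ is a gerbe over a variety \cite[Tag 06RC]{Stacks}. We denote this variety, which is defined up to birational equivalence, by $M(\mc{X})$. For $\mc{X} = [Z/G]$ its function field is $\C(Z)^G$.

Vector bundles on $\mc{X}$, up to shrinking, are the coherent sheaves on the generic fiber of this gerbe. They form an abelian category in which all objects have finite length. The word \emph{irreducible} refers to this category, and the \emph{factors} of a bundle are its Jordan--H\"older factors. A bundle on which the general stabilizer acts trivially descends to $M(\mc{X})$, so it is trivial. This is the no-name lemma.

\paragraph{Levi quotients}
In characteristic zero the unipotent radical commutes with extension of the ground field. So after shrinking $\mc{X}$ the unipotent radicals of the stabilizers form a smooth closed subgroup $U$ of the inertia stack. Rigidification along $U$ \cite[Theorem A.1]{AOV} gives a gerbe
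\[ \mc{X} \to \overline{\mc{X}} \]
which replaces each stabilizer by its maximal reductive quotient. We call $\overline{\mc{X}}$ the \emph{Levi quotient} of $\mc{X}$. Note that $M(\overline{\mc{X}}) = M(\mc{X})$.

\begin{lem}\label{lem:levi}
\begin{enumerate}[(i)]
\item The group $U$ acts trivially on every irreducible bundle on $\mc{X}$, so that $\mc{X}$ and $\overline{\mc{X}}$ have the same irreducible bundles.
\item Every torsor under a vector bundle on $\overline{\mc{X}}$ has a section over a dense open substack.
\item Let $\mc{X}' \to \mc{X}$ be a dominant morphism for which $M(\mc{X}') \dashrightarrow M(\mc{X})$ is birational. Suppose that the map of general stabilizers takes unipotent radical into unipotent radical and induces an isomorphism of reductive quotients. Then it induces a birational map from $\overline{\mc{X}'}$ to $\overline{\mc{X}}$.
\end{enumerate}
\end{lem}

\begin{proof}
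The $U$-invariants of a nonzero bundle form a nonzero subbundle, and bundles with trivial $U$-action descend along $\mc{X} \to \overline{\mc{X}}$. This gives (i). After a finite field extension the generic gerbe of $\overline{\mc{X}}$ is the classifying stack of a reductive group. By flat base change its coherent sheaves have no higher cohomology, which gives (ii). In (iii) the map $\mc{X}' \to \overline{\mc{X}}$ factors through $\overline{\mc{X}'}$. Generically the result is a morphism of gerbes over the same field which is an isomorphism on stabilizers, so it is an isomorphism.
\end{proof}

\paragraph{Markings and towers}

\begin{defn}\label{def:tower}
A \emph{marking} of $\mc{X}$ is a nonzero vector bundle $\mc{V}$, two markings being identified if they have the same set of factors. A bundle is \emph{admissible} if each of its factors is a factor of $\End(\mc{V}) = \mc{V}^\vee \otimes \mc{V}$. A \emph{tower} over a marked stack $\mc{X}_0$ is the last term of a finite sequence $\mc{X}_0, \mc{X}_1, \ldots$ in which $\mc{X}_j$ is birational to a torsor under an admissible bundle on $\mc{X}_{j-1}$, and is marked by the pullback of $\mc{V}$.
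\end{defn}

Admissibility depends only on the set of factors of $\mc{V}$. Trivial bundles are admissible, and so are sums and subquotients of admissible bundles. The pullback of an admissible bundle along a dominant map is admissible for the pulled back marking. We mark $\overline{\mc{X}}$ by the sum of the factors of $\mc{V}$, using Lemma \ref{lem:levi}(i).

\subsection{Standard stacks}

For $d \ge 1$ define three $\GL_d$-varieties. Let $Y_d^0$ be a point and let $Y_d^1$ be the set of regular semisimple $x \in \mf{sl}_d$. Let $Y_d^2$ be the total space of the vector bundle on $Y_d^1$ with fiber $\mf{gl}_d/\C[x]$ at $x$. When $d = 1$ all three are points.

\begin{defn}
A \emph{standard stack} is a stack
\[ \mc{S} = [Y/G], \qquad Y = \A^N \times \prod_{i=1}^r Y_{d_i}^{t_i}, \qquad G = \prod_{i=1}^r \GL_{d_i}, \]
with $r \ge 1$, $t_i \in \{0,1,2\}$ and trivial action on $\A^N$. It is marked by $\bigoplus_i \mc{V}_i$, where $\mc{V}_i$ comes from the defining representation of $\GL_{d_i}$. Its \emph{size} is $\sum_i d_i$. A marked stack $\mc{X}$ has a \emph{normal form of size at most $D$} if $\overline{\mc{X}}$ is birational, compatibly with the markings, to a standard stack of size at most $D$.
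\end{defn}

\begin{eg}\label{eg:parabolic}
Let $P \subset \prod_i \GL(V_i)$ be parabolic and mark $BP$ by $\bigoplus_i V_i$. The Levi quotient of $P$ is a product of general linear groups, and the factors of the marking are their defining representations. So $BP$ has a normal form, with $N = 0$ and all $t_i = 0$.
\end{eg}

\begin{lem}\label{lem:ranks}
On a standard stack the bundles $\mc{V}_i$, and the bundles $\Hom(\mc{V}_i, \mc{V}_j)$ for $i \ne j$, are irreducible.
\end{lem}

\begin{proof}
The center $\Gm^r$ of $G$ acts trivially on $Y$. Let $E$ be a bundle on which it acts by a character $\prod z_i^{k_i}$ with $k_i \in \{0, \pm 1\}$. It suffices to show that $\rk E$ is divisible by $\prod_{k_i \neq 0} d_i$, since this can be applied to any subbundle of the bundles in question.

The linear representation $W = \A^N \times \prod_i (\mf{sl}_{d_i} \oplus \mf{gl}_{d_i})$ has a dominant equivariant rational map to $Y$. Pull back $E$ and extend it to an equivariant coherent sheaf $\mc{F}$ on $W$. After passing to a direct summand we may assume that the center acts on $\mc{F}$ by the same character. Since $W$ is smooth and connected,
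\[ \rk E = \sum_l (-1)^l \dim \Tor_l(\mc{F}, \C_0), \]
where $\C_0$ is the skyscraper sheaf at the origin. Each $\Tor_l$ is a representation of $G$ with the given central character, so it is a sum of irreducibles $R_1 \boxtimes \cdots \boxtimes R_r$ with that character. Write $\det R_i = \det^{a}$. Evaluating on scalars gives $a d_i = k_i \dim R_i$. So $d_i$ divides $\dim R_i$ whenever $k_i = \pm 1$.
\end{proof}

\begin{lem}\label{lem:list}
An irreducible admissible bundle on a standard stack is isomorphic to one of the following:
\begin{enumerate}[(a)]
\item the trivial line bundle;
\item $\mf{sl}(\mc{V}_i)$, where $t_i = 0$ and $d_i \ge 2$;
\item $\End(\mc{V}_i)/\C[x_i]$, where $t_i = 1$ and $d_i \ge 2$;
\item $\Hom(\mc{V}_i, \mc{V}_j)$, where $i \neq j$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:ranks} it remains to find the factors of $\End(\mc{V}_i)$ for $d_i \ge 2$.

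If $t_i = 0$, all stabilizers contain $\GL_{d_i}$. So the summand $\mf{sl}(\mc{V}_i)$ is irreducible, and its complement is trivial.

If $t_i = 1$, the subbundle $\C[x_i]$ is trivialized by $1, x_i, \ldots, x_i^{d_i - 1}$. Restrict a subbundle of the quotient to the irreducible locus where $x_i$ is diagonal. It is preserved by the diagonal torus, so it is spanned by a set of off-diagonal matrix units. That set is stable under permutation matrices, so it is empty or contains them all. Hence the quotient is irreducible.

If $t_i = 2$, a general point of $Y_{d_i}^2$ is conjugate to a pair consisting of a diagonal matrix with distinct entries and the class of a matrix whose off-diagonal entries are all nonzero. Its stabilizer consists of scalars. So $\End(\mc{V}_i)$ is trivial by the no-name lemma.
\end{proof}

\subsection{Normal form of a tower}

\begin{thm}\label{thm:tower}
If a marked stack has a normal form of size at most $D$, then so does every tower over it.
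\end{thm}

\begin{proof}
We use induction on $D$, the case $D = 0$ being empty.

\emph{Step 1: reduction to an irreducible bundle.} Let $\mc{A} \to \mc{X}$ be a torsor under a nonzero admissible bundle $E$, and choose $E' \subset E$ with $E/E'$ irreducible. Then $\mc{A}/E' \to \mc{X}$ is a torsor under $E/E'$, and $\mc{A} \to \mc{A}/E'$ is a torsor under the pullback of $E'$. Both bundles are admissible. By a second induction, on the sum of the ranks of the bundles in the tower, it is enough to prove the following. If $\mc{X}$ has a normal form $\mc{S}$ of size at most $D$ and $\mc{A} \to \mc{X}$ is a torsor under an irreducible admissible bundle $E$, then $\mc{A}$ has a normal form of size at most $D$.

\emph{Step 2: the unipotent radical.} By Lemma \ref{lem:levi}(i) the group $U$ acts trivially on $E$. It therefore acts on the fibers of $\mc{A}$ by translations, through a homomorphism $\tau : U \to E$ of group schemes over $\mc{X}$. In characteristic zero the image of $\tau$ is generically a vector subbundle, so it is $E$ or $0$.

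Suppose the image is $E$. Then $U$ is transitive on the fibers of $\mc{A}$, and $M(\mc{A}) = M(\mc{X})$. Let $\Gamma$ be a general stabilizer of $\mc{X}$, with unipotent radical $R$, and let $\Gamma_a$ be the stabilizer of a point $a$ of the corresponding fiber. Transitivity gives $\Gamma = R\,\Gamma_a$. So $\Gamma_a \cap R$ is a normal unipotent subgroup of $\Gamma_a$ with reductive quotient $\Gamma/R$. By Lemma \ref{lem:levi}(iii), $\overline{\mc{A}}$ is birational to $\overline{\mc{X}}$. The markings correspond, so $\mc{S}$ is also a normal form of $\mc{A}$.

Suppose the image is $0$. Then $\mc{A}$ descends to a torsor under $E$ on $\overline{\mc{X}}$, which we identify with $\mc{S}$. By Lemma \ref{lem:levi}(ii) this torsor is the total space $\Tot_{\mc{S}}(E)$. The map $\mc{A} \to \Tot_{\mc{S}}(E)$ is a base change of $\mc{X} \to \overline{\mc{X}}$, so it is a gerbe with unipotent relative stabilizers. By Lemma \ref{lem:levi}(iii) the two marked stacks have the same Levi quotient. It remains to find a normal form of size at most $D$ for $\Tot_{\mc{S}}(E)$, with $E$ in the list of Lemma \ref{lem:list}.

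\emph{Step 3: cases (a), (b) and (c).} Here $\Tot_{\mc{S}}(E)$ is birational to a standard stack of the same size. In case (a) we increase $N$ by one, and in cases (b) and (c) we increase $t_i$ by one. The general stabilizer of a standard stack is a product of general linear groups and tori, so a standard stack is its own Levi quotient.

\emph{Step 4: case (d).} Write $\mc{S} = [Y/G]$. The maps of maximal rank form a dense $G$-orbit in $\Hom(\C^{d_i}, \C^{d_j})$. Let $P \subset G$ be the stabilizer of one of them. Then $\Tot_{\mc{S}}(E)$ is birational to $[Y/P]$.

The reductive quotient of $P$ is obtained from $G$ by replacing $\GL_{d_i} \times \GL_{d_j}$ with
\[ \GL_{\min(d_i,d_j)} \times \GL_{|d_i - d_j|}, \]
where the second group is omitted if $d_i = d_j$. The factors of $\bigoplus_k \C^{d_k}$ as a representation of $P$ are the defining representations of the general linear groups in this quotient. So $BP$, marked by $\bigoplus_k \C^{d_k}$, has a normal form of size at most $D - \min(d_i,d_j) \le D - 1$.

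Finally, $[Y/P]$ is a tower over $BP$. It is obtained by first taking the total space of $\mc{O}^{N} \oplus \bigoplus_{t_k \ge 1} \mf{sl}(\mc{V}_k)$ and then that of $\bigoplus_{t_k = 2} \End(\mc{V}_k)/\C[x_k]$, and both bundles are admissible. By the induction hypothesis $[Y/P]$ has a normal form of size at most $D - 1$.
\end{proof}

\begin{cor}\label{cor:rational}
Let $\mc{X}$ be a tower over a marked stack which has a normal form. Suppose that the general stabilizer of $\mc{X}$ is $\Gm$, that it acts on the marking $\mc{V}$ with weight one, and that $\mc{X}$ carries a line bundle $L$ of weight one. Then $M(\mc{X})$ is rational.
\end{cor}

\begin{proof}
Here $\mc{X} = \overline{\mc{X}}$, so $\mc{X}$ is birational to a standard stack by Theorem \ref{thm:tower}. All stabilizers of the latter contain $\Gm^r$, so $r = 1$. The irreducible bundle $\mc{V}_1$ is a factor of $\mc{V}$ and so has weight one. By the no-name lemma $\mc{V}_1 \otimes L^{-1}$ is trivial, and irreducibility forces $d_1 = 1$. The standard stack is therefore $\A^N \times B\Gm$.
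\end{proof}

\section{Birational Geometry of Hyperk\"ahler Manifolds}\label{sec:hk}

By a \emph{contraction} of a projective hyperk\"ahler manifold $X$ we mean a birational morphism $f : X \to Y$ to a normal projective variety. Its fibers are connected. For surfaces they are points and trees of smooth rational curves, so we assume $\dim X \ge 4$.

\subsection{Moduli spaces of stable objects}

Let $S$ be a projective K3 or abelian surface and let $v = (r,c,s) \in H^{ev}(S,\Z)$ be a primitive Mukai vector with $r > 0$. Assume $v^2 \ge 2$ in the K3 case and $v^2 \ge 6$ in the abelian case. Write $M_H(v)$ and $M_\sigma(v)$ for the moduli spaces of stable objects with respect to a $v$-generic polarization $H$ and a $v$-generic Bridgeland stability condition $\sigma \in \Stab^\dagger(S)$. Let $K_H(v)$ and $K_\sigma(v)$ denote these spaces in the K3 case, and a fiber of their Albanese maps in the abelian case. They are projective hyperk\"ahler manifolds of $K3^{[n]}$ type and of generalized Kummer type respectively, and the Mukai homomorphism identifies their second cohomology with $v^\perp$ \cite{Yos01,BM1,Yos16}.

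\begin{thm}[Bayer--Macr\`i \cite{BM1}, {\cite[Theorems 1.2 and 10.2]{BM2}}, Yoshioka {\cite[\S 3]{Yos16}}]\label{thm:mmp}
\leavevmode
\begin{enumerate}[(i)]
\item A stability condition $\sigma_0$ in the closure of the chamber of $\sigma$ defines a nef class $\ell_{\sigma_0}$ on $K_\sigma(v)$. It has degree zero on an irreducible curve exactly when the objects parametrized by the curve are S-equivalent with respect to $\sigma_0$.
\item Let $X$ be a projective hyperk\"ahler manifold birational to $K_H(v)$ and let $L$ be a nef and big class on $X$. Then there are $\sigma$ and $\sigma_0$ as in (i) and an isomorphism $X \simeq K_\sigma(v)$ taking $L$ to a positive multiple of $\ell_{\sigma_0}$.
\end{enumerate}
\end{thm}

Part (ii) is usually phrased in terms of the map $\sigma_0 \mapsto \ell_{\sigma_0}$ from $\Stab^\dagger(S)$ onto the cone of big movable classes. Up to scaling, this map is a submersion onto the positive cone followed by the quotient by a reflection group, so it is open. Hence any $\sigma_0$ over $L$ is in the closure of a chamber lying over the ample cone of $X$.

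The stack $\mc{M}_{\sigma_0}(v)$ of $\sigma_0$-semistable objects of class $v$ and fixed phase has a proper good moduli space $M_{\sigma_0}(v)$, whose points are the S-equivalence classes \cite{AHLH}, \cite[Theorem 21.24]{BLMNPS}. The morphism $\mc{M}_{\sigma_0}(v) \to M_{\sigma_0}(v)$ is \'etale locally modelled on the affinization of the stack of representations of a preprojective algebra. On fibers this gives the following.

\begin{thm}[Davison {\cite[Theorem 5.11]{Dav}}, see also \cite{AS}]\label{thm:local_surface}
Let $y \in M_{\sigma_0}(v)$ be represented by $\bigoplus_j E_j^{\oplus d_j}$, with the $E_j$ pairwise distinct and $\sigma_0$-stable. The fiber of $\mc{M}_{\sigma_0}(v)$ over $y$ is isomorphic to $[\mc{N}_{Q'}(d)/G_d]$, where $Q'$ is the Ext-quiver of the $E_j$ and $d = (d_j)$.
\end{thm}

\subsection{Deformation to maximal Picard number}

The invariance of contraction fibers under locally trivial deformation is studied in \cite{BL,AV}. We need it only for small deformations.

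\begin{lem}\label{lem:deform}
Let $F$ be a fiber of a contraction $f : X \to Y$. There is a projective deformation $X'$ of $X$ of Picard number $b_2(X) - 2$, and a contraction of $X'$ with a fiber isomorphic to $F$.
\end{lem}

\begin{proof}
Let $B$ be the smooth germ in the deformation space of $X$ along which $\NS(X)$ stays of type $(1,1)$. In particular the orthogonal complement of $f^*H^2(Y,\Z)$ stays of type $(1,1)$. By \cite[\S 4]{BL}, $f$ then extends to a proper bimeromorphic morphism $\mc{X} \to \mc{Y}$ over $B$, where $\mc{Y}$ is a locally trivial deformation of $Y$. An ample bundle on $X$ extends over $B$. So does the pullback of a very ample bundle on $Y$, together with its sections, by Kawamata--Viehweg vanishing. Hence $X_b \to Y_b$ is a contraction for $b$ near $0$.

Let $F = f^{-1}(y)$. After shrinking $B$, a neighborhood of $y$ in $\mc{Y}$ has the form $U \times B$. Its preimage in $\mc{X}$ and the product $f^{-1}(U) \times B$ are two crepant resolutions of $U \times B$, so they are isomorphic in codimension one. The coordinate vector fields of $B$ can thus be transferred from the second resolution to the first, where they extend by Hartogs' theorem. Their flows exist for a short time near the compact set $F$ and cover the translations of $U \times B$. They identify $F$ with the fiber over $(y,b)$ for all $b$ near $0$.

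The period map identifies $B$ with an open set of oriented positive definite planes in $\NS(X)^\perp \otimes \R$. The planes defined over $\Q$ are dense, and at such a point $b$ the Picard number of $X_b$ is $b_2(X) - 2$.
\end{proof}

\paragraph{Mukai lattices}
Let $\Lambda$ be the even unimodular lattice of signature $(4,20)$ for $K3^{[n]}$ type, and of signature $(4,4)$ for generalized Kummer type.

\begin{thm}[Markman {\cite[\S 9]{Mar11}}, {\cite[Theorem 1.4]{Mar23}}, Wieneck {\cite[\S 4]{Wie}}]\label{thm:lattice}
Let $X$ be of one of these two types.
\begin{enumerate}[(i)]
\item There is a primitive embedding $H^2(X,\Z) \subset \Lambda$, canonical up to $O(\Lambda)$, such that parallel transport operators extend to isometries of $\Lambda$. For $X = K_H(v)$ it is the embedding $v^\perp \subset H^{ev}(S,\Z)$.
\item Suppose that an isometry $g$ of $H^2(X,\Z)$ extends to an isometry of $\Lambda$, of determinant one in the Kummer case. Then $g$ or $-g$ is a monodromy operator.
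\end{enumerate}
\end{thm}

The next statement is a consequence of the Torelli theorem. For $K3^{[n]}$ type it also follows from the criterion in \cite{Add}.

\begin{prop}\label{prop:modular}
A projective manifold $X$ of $K3^{[n]}$ or generalized Kummer type with Picard number $b_2(X) - 2$ is birational to some $K_H(v)$.
\end{prop}

\begin{proof}
Give $\Lambda$ the Hodge structure with $\Lambda^{2,0} = H^{2,0}(X)$. The transcendental lattice has rank two. Its orthogonal complement in $\Lambda$ is even, of signature $(2,20)$ or $(2,4)$, and has a discriminant group generated by two elements. It therefore has a hyperbolic plane as a direct summand \cite[Corollary 1.13.5]{Nik}. By surjectivity of the period map, the complement of this plane in $\Lambda$ is Hodge isometric to $H^2(S,\Z)$ for a K3 surface or a complex torus $S$ \cite{Shi}. The surface $S$ is projective because it has an integral $(1,1)$ class of positive square. We obtain a Hodge isometry $\phi : \Lambda \to H^{ev}(S,\Z)$.

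Let $v = (r,c,s)$ be the image of a generator of $H^2(X,\Z)^\perp$. We may compose $\phi$ with $-1$, with $(r,c,s) \mapsto (s,c,r)$, and with multiplication by Chern characters of line bundles. In this way we arrange that $r > 0$ and that $H = c$ is ample and $v$-generic. Then $\phi$ restricts to a Hodge isometry $H^2(X,\Z) \to H^2(K_H(v),\Z)$.

Choose a parallel transport operator from $K_H(v)$ to $X$ and extend it to $p : H^{ev}(S,\Z) \to \Lambda$. Suppose that $S$ is a K3 surface or that $\det(p\phi) = 1$. By Theorem \ref{thm:lattice}(ii), one of $\pm\phi$ restricts to a parallel transport operator. So $X$ is birational to $K_H(v)$ by the Torelli theorem \cite[Theorem 1.3]{Mar11}.

Suppose instead that $S$ is abelian and $\det(p\phi) = -1$, and let $\widehat S$ be the dual surface. Let $\delta : H^{ev}(S,\Z) \to H^{ev}(\widehat S,\Z)$ be the identity on $H^0$ and $H^4$ and Poincar\'e duality on $H^2$, with the sign chosen to preserve ample classes. It is a Hodge isometry \cite{Shi}. The polarizations $c$ and $\delta(c)$ have the same type and are both generic. So $(\widehat S, \delta(c))$ and $(S,c)$ are joined by a path of polarized abelian surfaces along which the polarization stays generic. Parallel transport along it is an isometry $q : H^{ev}(\widehat S,\Z) \to H^{ev}(S,\Z)$ extending a parallel transport operator from $K_{\delta(c)}(\delta v)$ to $K_c(v)$.

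On $H^2$, the map $q$ is the exterior square of an orientation preserving isomorphism of the groups $H^1$. In the bases induced by an oriented basis of $H^1(S,\Z)$ and its dual, the matrix of $\delta$ on $H^2$ is up to sign the intersection matrix, which has rank $6$ and determinant $-1$. Hence $\det(q\delta) = -1$. Replacing $(S,\phi,p)$ by $(\widehat S, \delta\phi, pq)$ returns us to the previous case.
\end{proof}

\section{Rationality of Fibers}\label{sec:rationality}

\subsection{Quiver varieties}

\begin{prop}\label{prop:nilpotent}
Let $Q$ be a finite quiver and $d$ an indivisible dimension vector. Let $\mc{U} \subset [\mc{N}_Q(d)/G_d]$ be an open substack which is a $\Gm$-gerbe over a scheme $F$. Then $F$ is a finite disjoint union of smooth, locally closed, rational subvarieties.
\end{prop}

\begin{proof}
The nonempty intersections $\mc{U}_\beta = \mc{U} \cap [\mc{N}_\beta/G_d]$ are the preimages of locally closed subvarieties $F_\beta$ which partition $F$. By Proposition \ref{prop:layers} each $F_\beta$ is smooth and irreducible, and $F_\beta = M(\mc{U}_\beta)$.

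Mark $BP$ by $V$. Each bundle $E_k$ of Proposition \ref{prop:layers} is a subquotient of a sum of copies of $\End(V)$, so it is admissible. By \eqref{eq:stratum}, $\mc{U}_\beta$ is therefore a tower over $BP$, and $BP$ has a normal form by Example \ref{eg:parabolic}.

The stabilizers of $\mc{U}_\beta$ are isomorphic to $\Gm$ and contain the scalars. So they equal the scalars, and act on $V$ with weight one. Choose integers $k_i$ with $\sum_i k_i d_i = 1$. Then $\bigotimes_i (\det V_i)^{k_i}$ is a line bundle of weight one, and $F_\beta$ is rational by Corollary \ref{cor:rational}.
\end{proof}

\begin{thm}\label{thm:quiver}
Let $Q$ be a finite quiver, $\alpha$ an indivisible dimension vector, $\theta$ generic and $\theta_0$ in the closure of its chamber. For every $\lambda$, each fiber of $\pi : \mf{M}_{\theta,\lambda}(\alpha) \to \mf{M}_{\theta_0,\lambda}(\alpha)$ is a finite disjoint union of smooth, locally closed, rational subvarieties, and each of its irreducible components is rational.
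\end{thm}

\begin{proof}
Let $y$ be represented by $\bigoplus_j M_j^{\oplus d_j}$. Since $\alpha = \sum_j d_j \dim M_j$ is indivisible, so is $d$. By Theorem \ref{thm:local_quiver} the $\theta$-stable representations over $y$ form an open substack of $[\mc{N}_{Q'}(d)/G_d]$, and this substack is a $\Gm$-gerbe over $\pi^{-1}(y)$. Proposition \ref{prop:nilpotent} gives the partition. Each irreducible component is the closure of the stratum containing its generic point.
\end{proof}

\begin{rmk}
Theorem \ref{thm:tower} applies to $[\mc{N}_\beta/G_\alpha]$ with no hypothesis on $\alpha$ or on the stabilizers. So for any component of $\mc{N}_Q(\alpha)$, the rational quotient by $G_\alpha$ is birational to the product of an affine space and of varieties $M([Y_d^2/\GL_d])$. The product of the latter with $\A^{d+1}$ is birational to the space of pairs of $d \times d$ matrices up to conjugation. This is the counterpart for preprojective algebras of the matrix normal form of \cite{Sch}.
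\end{rmk}

\subsection{Main theorem}

\begin{thm}\label{thm:main}
Let $X$ be a projective hyperk\"ahler manifold of $K3^{[n]}$ type or of generalized Kummer type, and let $F$ be a fiber of a contraction $f : X \to Y$. Then $F$ is a finite disjoint union of smooth, locally closed, rational subvarieties, and each of its irreducible components is rational.
\end{thm}

\begin{proof}
By Lemma \ref{lem:deform} and Proposition \ref{prop:modular} we may assume that $X$ is birational to some $K_H(v)$. Apply Theorem \ref{thm:mmp}(ii) to the pullback $L$ of an ample class on $Y$. We may then assume that $X = K_\sigma(v)$ and that $L$ is a positive multiple of $\ell_{\sigma_0}$.

The $\sigma$-stable objects form an open substack of $\mc{M}_{\sigma_0}(v)$ which is a $\Gm$-gerbe over $M_\sigma(v)$. This gives a morphism $g : M_\sigma(v) \to M_{\sigma_0}(v)$. By Theorem \ref{thm:mmp}(i), $f$ and $g$ contract the same curves of $X$. Any two points of a connected projective scheme are joined by a chain of curves, so $F$ is a connected component of $X \cap g^{-1}(y)$ for some point $y$.

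Let $y$ be represented by $\bigoplus_j E_j^{\oplus d_j}$. Since $v = \sum_j d_j\, v(E_j)$ is primitive, $d$ is indivisible. By Theorem \ref{thm:local_surface} and Proposition \ref{prop:nilpotent}, $g^{-1}(y)$ is a finite disjoint union of smooth, locally closed, rational subvarieties. In the K3 case $X = M_\sigma(v)$. In the abelian case the Albanese map of $M_\sigma(v)$ is constant on each of these subvarieties, because they are rational. In both cases $X \cap g^{-1}(y)$ is a union of strata. The strata are irreducible, so its connected component $F$ is a union of strata too. Each irreducible component of $F$ is the closure of one of them.
\end{proof}

\paragraph{Further questions}
The argument needs a preprojective algebra as a local model. It therefore says nothing about an arbitrary symplectic resolution, and it leaves open the contractions of O'Grady's two deformation types. It also does not produce a paving by affine spaces, since the isomorphisms in Theorem \ref{thm:tower} exist only over dense open sets. Such a paving is conjectured for moduli spaces of stable quiver representations \cite{Rei}, and it would be interesting to know whether the strata $F_\beta$ can be used to construct one for all of the fibers considered here.

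\end{document}
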